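\documentclass[10pt]{amsart}
\usepackage{amsfonts,amstext,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\begin{document}
\begin{abstract}
We show that the stick principle, and therefore also $\clubsuit$,
fails in the Laver, Mathias and Miller models. It fails as well in
every model of $\mathfrak b<\mathfrak d$ obtained from a model of
$CH$ by a countable support iteration of length $\omega_2$ of proper
posets of size at most $\aleph_1$.
\end{abstract}
\title{The stick principle fails in the Laver, Mathias and Miller models}
\author{Claude}
\date{Autonomous unpublished manuscript}
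\maketitle

\section{Introduction}

In \cite{O} Ostaszewski introduced the principle $\clubsuit$: one can
choose a cofinal subset $A_\delta$ of each countable limit ordinal
$\delta$ so that every uncountable subset of $\omega_1$ contains some
$A_\delta$. A common weakening of $\clubsuit$ and $CH$ is the
\emph{stick principle} of \cite{BGKT}: there is a family of $\aleph_1$
countably infinite subsets of $\omega_1$ such that every uncountable
subset of $\omega_1$ contains one of them. We call such a family a
stick family.

Shelah proved that $\clubsuit$ does not imply $CH$ (see \cite{S}), and
Baumgartner proved that $\clubsuit$ holds in the side-by-side Sacks
model (see \cite{H}). Forcings designed for the purpose show that
$\clubsuit$ is compatible with large values of several cardinal
characteristics: $\operatorname{cov}(\mathcal M)$ in \cite{FSS},
$\operatorname{cov}(\mathcal N)$ in \cite{Br}, and $\mathfrak b$
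in~\cite{GS}.

It has been harder to find out what happens in the classical countable
support models. Brendle and Hru\v s\'ak asked whether $\clubsuit$ is
consistent with $\mathfrak h>\aleph_1$, an inequality whose standard
model is the Mathias model. In \cite{M1} Mildenberger announced a
positive answer, based on a class of Axiom~A forcings of tree and
creature type. The revised version \cite{M2} of that paper is
restricted to bounding forcings. Mildenberger and Shelah \cite{MS}
have shown that certain forcings with strong completeness properties,
defined by games, can make $\clubsuit$ and stick fail. As far as we
know, it has remained open whether $\clubsuit$, or even stick, holds
in the Laver, Mathias or Miller model.

We prove that stick fails in all three. The argument for the Miller
model uses no special features of Miller forcing, and applies to all
the usual countable support models of $\mathfrak b<\mathfrak d$. In
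each case we find sets of the following kind.

\begin{definition}
Let $W$ be an inner model. A set $X\subseteq\omega_1$ is \emph{immune
over} $W$ if it is uncountable and no infinite subset of $X$ belongs
to~$W$.
\end{definition}

Section~2 collects the facts on iterated forcing that we need and
derives the main theorem from two theorems on adding immune sets.
These are proved in section~3. In section~4 we observe that a single
Mathias real adds no immune set, and we point out what remains open.

\section{Notation and Preliminaries}

Stronger conditions are smaller. All iterations
$\langle\PP_\xi,\dot\QQ_\xi\rangle$ have countable support. We write
$G_\xi$ for the generic filter on $\PP_\xi$ and $V_\xi$ for
$V[G_\xi]$, and we often use one symbol for a name and its value. A
function $x\in\omega^\omega$ is \emph{unbounded over} $W$ if
$x\not\le^*f$ for all $f\in W\cap\omega^\omega$, and \emph{dominating
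over} $W$ if $f\le^*x$ for all such~$f$.

By a \emph{standard iteration} we mean an iteration of length
$\omega_2$, over a model of $CH$, whose iterands are forced to be
proper and of size at most $\aleph_1$. The Laver, Mathias and Miller
models are the extensions by the standard iterations of the
corresponding forcings. We use the following facts, for which see
\cite{A}, \cite{Ba} and~\cite{S}.

\begin{enumerate}
\item[(F1)]
A standard iteration is proper and $\aleph_2$-cc. For $\xi<\omega_2$
the poset $\PP_\xi$ has a dense subset of size at most $\aleph_1$, and
$V_\xi\models CH$. For every name for a subset of $\omega_1$ there is
a $\xi<\omega_2$ such that the set is forced to lie in $V_\xi$. Over
$V_\xi$ the rest of the forcing is equivalent to the standard
iteration of the remaining iterands.
\item[(F2)]
Let $\PP_\delta$ be an iteration of proper posets, let
$M\prec H(\theta)$ be countable and contain it, with $\theta$ large,
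and let $\gamma<\gamma'\le\delta$ be in $M$. Suppose that $r$ is
$(M,\PP_\gamma)$-generic and that $\dot q$ is a $\PP_\gamma$-name such
that $r$ forces $\dot q\in M\cap\PP_{\gamma'}$ and
$\dot q\res\gamma\in G_\gamma$. Then there is an
$(M,\PP_{\gamma'})$-generic $r'$ with $r'\res\gamma=r$ that forces
$\dot q\in G_{\gamma'}$.
\item[(F3)]
In an iteration of Axiom~A posets of length at most $\omega$, write
$q\le_m p$ if $q\le p$ and $q\res i\Vdash q(i)\le_m p(i)$ for all
coordinates $i<m$. If $q_{m+1}\le_m q_m$ for all $m\ge m_0$, then
there is a $q$ with $q\le_m q_m$ for all $m\ge m_0$.
\end{enumerate}

We can now state the main theorem and reduce it to
theorems~\ref{thunb} and~\ref{thdom} of the next section.

\begin{theorem}[Main Theorem]\label{thmain}
The stick principle fails
\begin{enumerate}
\item[(a)] in the Laver model and in the Mathias model;
\item[(b)] in every extension by a standard iteration that satisfies
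$\mathfrak b<\mathfrak d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal S\in V_{\omega_2}$ be a family of $\aleph_1$ countably
infinite subsets of $\omega_1$. By (F1) we have
$\mathcal S\in V_\gamma$ for all large enough $\gamma<\omega_2$. A set
that is immune over such a $V_\gamma$ contains no member of
$\mathcal S$. As $\omega_1$ is preserved, it suffices to find an
immune set at some later stage.

In case (a), theorem~\ref{thdom} applied in $V_\gamma$ gives one in
$V_{\gamma+\omega}$.

In case (b) we have $\mathfrak b=\aleph_1$ and
$\mathfrak d=\aleph_2$, because $\mathfrak c\le\aleph_2$. Take
$\gamma$ so large that $V_\gamma$ also contains a family that is
unbounded in $V_{\omega_2}$, and regard $V_\gamma$ as the ground
model~$V$. After restricting the iteration below a condition of the
generic filter, we may assume it is forced that
$\mathfrak d=\aleph_2$ and that no real is dominating over~$V$.

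Let $\xi<\omega_2$. Since $V_\xi$ has only $\aleph_1$ reals, it is
forced that some strictly increasing function is unbounded over
$V_\xi$. By (F1) there is a $\PP_{\xi'}$-name for such a function, for
some $\xi'$ with $\xi<\xi'<\omega_2$. Starting from $0$ and repeating
this, we obtain ordinals $0=\gamma_0<\gamma_1<\cdots$ with supremum
$\delta<\omega_2$ to which theorem~\ref{thunb} applies. It gives an
immune set in $V_\delta$.
\end{proof}

The Miller model satisfies $\mathfrak b<\mathfrak d$ (see \cite{Bl}).
So does the model of $\mathfrak u<\mathfrak s$ of Blass and Shelah
\cite{BS}, because $\mathfrak b\le\mathfrak u$ and
$\mathfrak s\le\mathfrak d$.

\begin{corollary}
Both stick and $\clubsuit$ fail in the Laver, Mathias, Miller and
Blass--Shelah models, even if the ground model satisfies
$\diamondsuit$.
\end{corollary}

\section{Immune sets are added at limit stages of countable cofinality}

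Throughout this section we make the following assumptions.
\begin{itemize}
\item
$\PP=\PP_\delta$ is an iteration of proper posets and has a dense
subset of size at most $\aleph_1$. Its generic filter is $G$.
\item
The sequence $0=\gamma_0<\gamma_1<\cdots$ is cofinal in $\delta$. We
put $H_n=G_{\gamma_n}$ and $W_n=V[H_n]$, so that $W_0=V$.
\item
For each $n$ we have a $\PP_{\gamma_{n+1}}$-name $x_n$ for a strictly
increasing function that is unbounded over $W_n$.
\end{itemize}

Let $\langle q^\alpha:\alpha<\omega_1\rangle$ list a dense subset of
$\PP$, with every element listed uncountably often. For each
$\alpha<\omega_1$ fix an injection $e_\alpha:\alpha\to\omega$. The
device of combining such a sequence with a generic real is familiar
from Todor\v cevi\'c's work~\cite{T}.

In both theorems we shall construct, in $V$ and by recursion on
$\alpha$, a condition $p^\alpha\le q^\alpha$ and, for $n\ge1$,
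$\PP_{\gamma_n}$-names $l^\alpha_n$, $j^\alpha_n$ and $b^\alpha_n$ for
natural numbers. The condition $p^\alpha$ will force that for all
$n\ge1$
\begin{gather}
x_n(l^\alpha_n)=j^\alpha_n,\label{eqvalue}\\
j^\alpha_n\ne j^\beta_n\quad\text{whenever }\beta<\alpha\text{ and }
e_\alpha(\beta)\le x_0(b^\alpha_n).\label{eqavoid}
\end{gather}
The names have values in every generic extension: where the
construction does not specify a value, it is $0$. Note that, given
$b^\alpha_n$, requirement \eqref{eqavoid} excludes only finitely many
values of $j^\alpha_n$, and that these values are known in $W_n$. Our
immune set will be
$$X=\{\alpha<\omega_1:p^\alpha\in G\}.$$

\begin{lemma}\label{lemsep}
Suppose that each $p^\alpha$ extends $q^\alpha$ and forces
\eqref{eqvalue} and \eqref{eqavoid}. Then $X$ is uncountable.
Moreover, if $\beta<\alpha$ are in $X$ and $l^\alpha_n=l^\beta_n$,
then $e_\alpha(\beta)>x_0(b^\alpha_n)$.
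\end{lemma}

\begin{proof}
For every $\eta<\omega_1$ the set $\{p^\alpha:\alpha>\eta\}$ is dense.
So $X$ is unbounded in $\omega_1$, which is preserved. If
$\beta<\alpha$ are in $X$ and $l^\alpha_n=l^\beta_n$, then
$j^\alpha_n=j^\beta_n$ by \eqref{eqvalue}, and the inequality follows
from~\eqref{eqavoid}.
\end{proof}

The task is to choose the numbers $b^\alpha_n$ so that an infinite
subset of $X$ from $V$ would contain a pair violating this lemma. We
first do so when there are no dominating reals. The use of a function
that dominates a countable model in the next proof comes from Shelah's
proof that limit stages preserve the property of adding no dominating
reals (see \cite{A} and~\cite{S}).

\begin{lemma}\label{lemcover}
Suppose that each $\PP_{\gamma_n}$ forces that no real is dominating
over $V$. Let $\alpha<\omega_1$, and let the names $j^\beta_n$ be
given for $\beta<\alpha$. Then there are $p^\alpha\le q^\alpha$, names
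$l^\alpha_n,j^\alpha_n,b^\alpha_n$ and a function
$h^\alpha\in V\cap\omega^\omega$ such that $p^\alpha$ forces
\eqref{eqvalue}, \eqref{eqavoid} and, for all $i$,
\begin{equation}\label{eqcover}
\text{if }x_0(i)>h^\alpha(i),\text{ then }
\max\{n,l^\alpha_n\}\le i\le b^\alpha_n\text{ for some }n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
In $W_n$ let $\PP/H_n=\{q\in\PP:q\res\gamma_n\in H_n\}$. For
$q\in\PP/H_n$ and $l\in\omega$ put
$$J_n(q,l)=\{j:\text{some }q'\le q\text{ in }\PP/H_n
\text{ satisfies }q'\Vdash_{\PP}x_n(l)=j\}.$$
If all these sets were finite, then $q$ would force $x_n$ to be
bounded by the function $l\mapsto\max J_n(q,l)$ of $W_n$. So there is
a least $l$ for which $J_n(q,l)$ is infinite; we call it $L_n(q)$.
Since $H_n$ is a filter, the sets $J_n(q,l)$ do not change when
$q\res\gamma_n$ is replaced by a stronger element of $H_n$. Hence
neither does $L_n(q)$.

Let $M\prec H(\theta)$ be countable and contain the iteration, the
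sequences $\langle\gamma_n\rangle$ and $\langle x_n\rangle$,
$q^\alpha$, $e_\alpha$ and the family of names
$\langle j^\beta_n:\beta<\alpha,\ n\ge1\rangle$. Let $h\in V$ be an
increasing function such that $g\le^*h$ for all
$g\in M\cap\omega^\omega$. We omit the superscript $\alpha$ from the
names under construction.

We define $(M,\PP_{\gamma_n})$-generic conditions $r_n$ for $n\ge1$,
with $r_{n+1}\res\gamma_n=r_n$, and $\PP_{\gamma_n}$-names $q_n$ for
$n\ge0$, such that $r_{n+1}$ forces
$$q_n\in M\cap\PP/H_{n+1}\quad\text{and}\quad
q_n\le q_{n-1}\le\dots\le q_0.$$
To begin, let $q_0=q^\alpha$ and let $r_1\le q_0\res\gamma_1$ be
$(M,\PP_{\gamma_1})$-generic.

Let $n\ge1$ and suppose that $r_n$ and $q_{n-1}$ are defined. We work
in $W_n$, assuming $r_n\in H_n$. Then $M[H_n]\prec H(\theta)[H_n]$ and
$M[H_n]\cap V=M$. Put $l_n=L_n(q_{n-1})$. For each $b\in\omega$ make
the following choices.
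\begin{itemize}
\item
Choose $j(b)\in J_n(q_{n-1},l_n)$ different from $j^\beta_n$ for all
$\beta<\alpha$ with $e_\alpha(\beta)\le x_0(b)$.
\item
Choose $q'\le q_{n-1}$ in $\PP/H_n$ that forces $x_n(l_n)=j(b)$.
\item
Strengthen $q'\res\gamma_{n+1}$, keeping its restriction to $\gamma_n$
in $H_n$, so that it decides $L_{n+1}(q')$. Leave the rest of $q'$
unchanged and call the result $q(b)$. Let $\lambda(b)$ be the maximum
of $n+1$ and the value decided.
\end{itemize}
By the first paragraph, $q(b)\res\gamma_{n+1}$ forces
$L_{n+1}(q(b))=L_{n+1}(q')\le\lambda(b)$.

All parameters of these choices lie in $M[H_n]$, so we may take the
sequence $\langle j(b),q(b),\lambda(b):b\in\omega\rangle$ in $M[H_n]$.
In particular every $q(b)$ is in $M$. The function $x_0\circ\lambda$
lies in $M[H_n]$ and is not dominating over $V$. By elementarity there
is a $g\in M[H_n]\cap V=M$ such that $x_0(\lambda(b))<g(b)$ for
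infinitely many~$b$. We can therefore choose $b_n\ge n$ with
$x_0(\lambda(b_n))\le h(b_n)$. Put $j_n=j(b_n)$ and $q_n=q(b_n)$.

Back in $V$, take names for these objects, and apply (F2) to $r_n$ and
$q_n\res\gamma_{n+1}$ to obtain $r_{n+1}$. Since $l_{n+1}$ will be
$L_{n+1}(q_n)$, the condition $r_{n+1}$ forces
\begin{equation}\label{eqgap}
x_0(\max\{n+1,l_{n+1}\})\le h(b_n).
\end{equation}
This completes the recursion.

Let $r=\bigcup_nr_n$, which is a condition because supports are
countable. If $r'\le r$ decides $q_n$ to be $q$, then $r'$ forces
$q\res\gamma_m\in H_m$ for every $m$, and so $r'$ forces $q\in G$.
Thus $r$ forces that every $q_n$ is in $G$. Consequently it forces
\eqref{eqvalue} and~\eqref{eqavoid}.

Now assume that $r\in G$, that $i\ge\max\{1,l_1\}$ and that
$x_0(i)>h(i)$. Let $n\ge1$ be least with $i\le b_n$; it exists because
$b_m\ge m$ for all $m$. We claim that $\max\{n,l_n\}\le i$. For $n=1$
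this was assumed. If $n>1$ and the claim fails, then
$b_{n-1}<i<\max\{n,l_n\}$, and \eqref{eqgap} gives
$$x_0(i)\le x_0(\max\{n,l_n\})\le h(b_{n-1})\le h(i),$$
a contradiction.

Finally let $p^\alpha$ be a common extension of $r$ and $q^\alpha$
that decides $l_1$ and the values $x_0(i)$ for $i<\max\{1,l_1\}$.
Obtain $h^\alpha$ from $h$ by increasing it at these finitely many
places so that it bounds the values decided. Then $p^\alpha$ forces
\eqref{eqcover} for all~$i$.
\end{proof}

\begin{theorem}\label{thunb}
If each $\PP_{\gamma_n}$ forces that no real is dominating over $V$,
then $\PP$ adds a set that is immune over~$V$.
\end{theorem}

\begin{proof}
Carry out the recursion on $\alpha$ using lemma~\ref{lemcover}.
Suppose that $A\in V$ is an infinite subset of $X$. In $V$ choose for
each $i$ a set $A_i\subseteq A$ of size $(i+1)^2+1$. Let $f(i)$ be the
maximum of the numbers $h^\alpha(i)$ for $\alpha\in A_i$ and
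$e_\alpha(\beta)$ for $\beta<\alpha$ in $A_i$. Then $f\in V$, so there
is an $i$ with $x_0(i)>f(i)$.

By \eqref{eqcover} we can assign to each $\alpha\in A_i$ a pair
$(n,l^\alpha_n)$ of numbers at most $i$ such that $i\le b^\alpha_n$.
Two elements $\beta<\alpha$ of $A_i$ receive the same pair. For the
corresponding $n$ we have $l^\alpha_n=l^\beta_n$ and
$$e_\alpha(\beta)\le f(i)<x_0(i)\le x_0(b^\alpha_n).$$
This contradicts lemma~\ref{lemsep}.
\end{proof}

We turn to Laver and Mathias forcing. From now on $\delta=\omega$,
$\gamma_n=n$, each iterand is Laver forcing or Mathias forcing, and
$x_n$ is the $n$-th generic real. We take Laver trees to consist of
strictly increasing sequences, and we identify a Mathias real with its
increasing enumeration. Both forcings satisfy Axiom~A with their usual
orderings $\le_m$, and $x_n$ is dominating over $W_n$. In particular
\eqref{eqgap} is no longer available. Instead, $b^\alpha_n$ will code
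a finite piece of the generic reals that determines $l^\alpha_n$.

An \emph{$n$-position} is a tuple $s=\langle s_0,\dots,s_{n-1}\rangle$
of finite sequences of natural numbers. It \emph{holds} if $s_i$ is an
initial segment of $x_i$ for all $i<n$. Let $\dot k$ be a $\PP_n$-name
for a natural number, and let $D\in V$ be a set of pairs $(s,k)$, with
$s$ an $n$-position and $k\in\omega$. We say that $q\in\PP_n$
\emph{reads $\dot k$ by $D$} if $q$ forces that, for all $k$,
$$\dot k=k\quad\text{if and only if}\quad
(s,k)\in D\text{ for some }s\text{ that holds}.$$
We call $D$ \emph{unambiguous} if for any two distinct members $(s,k)$
and $(s',k')$ of $D$ there is an $i$ such that $s_i$ and $s'_i$ are
incomparable.

The following is the well-known continuous reading of names (compare
\cite{L} and \cite{Ba}). We include a proof of the form that we use.

\begin{lemma}\label{lemread}
Let $q\in\PP_n$, let $m\in\omega$ and let $\dot k$ be a $\PP_n$-name
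for a natural number. Then some $q'\le_m q$ reads $\dot k$ by an
unambiguous set.
\end{lemma}

\begin{proof}
Unambiguity can always be arranged afterwards. Given $D$, consider the
positions $t$ whose coordinates have a common length and which extend
a position occurring in $D$. Keep the minimal ones, and pair each of
them with the least $k$ such that $t$ extends some $s$ with
$(s,k)\in D$. The resulting set is unambiguous, and a condition that
reads $\dot k$ by $D$ also reads it by this set.

Suppose first that $n=1$ and that $q$ is a Laver tree $T$. Give a node
$t$ of $T$ extending the stem rank $0$ if some $S\le T$ with stem $t$
decides $\dot k$. Give it rank at most $\xi$ if infinitely many of its
immediate successors have rank less than $\xi$. The stem has a rank.
Otherwise $T$ would have a Laver subtree all of whose nodes extending
the stem are unranked, while the stem of an extension of this subtree
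deciding $\dot k$ has rank~$0$. By induction on rank we get a tree
$T'\le T$ with the same stem, every branch of which passes through a
node $t$ such that $T'_t$ decides $\dot k$. Here $T'_t$ consists of
the nodes of $T'$ comparable with $t$. To have $T'\le_mT$, apply this
separately to each of the finitely many components into which the
nodes fixed by $\le_m$ divide $T$, and take the union. Then $T'$ reads
$\dot k$ by $\{(\langle t\rangle,k):t\in T',\ T'_t\Vdash\dot k=k\}$.

Suppose next that $n=1$ and that $q$ is a Mathias condition $(u,B)$.
Let $a_0,\dots,a_{m-1}$ be the first $m$ elements of $B$. For $i\ge m$
choose an infinite set $B_i\subseteq B$, contained in the previous
ones and lying above $a_0,\dots,a_{i-1}$, with the following property.
For each $t\subseteq\{a_0,\dots,a_{i-1}\}$, if some $(u\cup t,C)$ with
$C\subseteq B_i$ decides $\dot k$, then $(u\cup t,B_i)$ does. Put
$a_i=\min B_i$. At the end let $B'=\{a_i:i\in\omega\}$. Every
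extension of $(u,B')$ has an extension $(u\cup t,C)$ that decides
$\dot k$ and has $\max t\ge a_m$, and then
$(u\cup t,B'\setminus(\max t+1))$ already decides $\dot k$. So
$(u,B')$ reads $\dot k$ by the set of all these stems $u\cup t$, each
paired with the value decided.

Finally assume the lemma for $n$, and let $q\in\PP_{n+1}$. By the case
of a single forcing, applied in $W_n$, there are $\PP_n$-names
$\dot T$ and $\dot D$ such that $q\res n$ forces that
$\dot T\le_m q(n)$ and that $\dot T$ reads $\dot k$ from $x_n$ by
$\dot D$. By the induction hypothesis and (F3), there is a
$q''\le_m q\res n$ that reads, for each of the countably many pairs
$(t,k)$, the truth value of ``$(\langle t\rangle,k)\in\dot D$'' by
some set $D_{t,k}$. Then $q''{}^\frown\langle\dot T\rangle$ reads
$\dot k$ by $\{(s{}^\frown\langle t\rangle,k):(s,1)\in D_{t,k}\}$.
\end{proof}

\begin{theorem}\label{thdom}
Assume $CH$. An iteration of length $\omega$ in which each iterand is
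Laver forcing or Mathias forcing adds a set that is immune over~$V$.
\end{theorem}

\begin{proof}
By (F1) the assumptions of this section are satisfied. Fix an
injection that assigns a natural number $\#(n,s,k)\ge n$ to each
triple consisting of a number $n$, an $n$-position $s$ and a
number~$k$.

Suppose that the construction has been carried out below $\alpha$. We
define conditions $q_n\in\PP$ for $n\ge1$, with $q_1=q^\alpha$ and
$q_{n+1}\le_n q_n$. Given $q_n$, let $l^\alpha_n$ be a $\PP_n$-name
for the length of the stem of $q_n(n)$. By lemma~\ref{lemread} there
is a $q'\le_n q_n\res n$ that reads $l^\alpha_n$ by an unambiguous set
$D^\alpha_n$.

Work in $W_n$, assuming $q'\in H_n$. There is exactly one
$(s,k)\in D^\alpha_n$ such that $s$ holds. Put
$$b^\alpha_n=\#(n,s,k).$$
The stem of $q_n(n)$ can be continued by infinitely many numbers.
Choose one of them, $j^\alpha_n$, that satisfies \eqref{eqavoid} and
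\begin{equation}\label{eqlarge}
j^\alpha_n>b^\alpha_n.
\end{equation}
Let $T\le q_n(n)$ be obtained by extending the stem by this number.

Back in $V$, let $q_{n+1}$ consist of $q'$, followed by a name for
$T$, followed by the coordinates of $q_n$ above $n$. The relation
$\le_n$ places no extra demand on coordinate $n$, so
$q_{n+1}\le_n q_n$. By (F3) there is a condition $p^\alpha$ below all
the $q_n$. It forces \eqref{eqvalue}, \eqref{eqavoid}
and~\eqref{eqlarge}.

Suppose now that $A\in V$ is an infinite subset of $X$. In $V$ call a
number $c=\#(n,s,k)$ \emph{shared} if there are $\beta<\alpha$ in $A$
with $(s,k)\in D^\beta_n\cap D^\alpha_n$. For each shared $c$ choose
such a pair $\beta_c<\alpha_c$ and put $f(c)=e_{\alpha_c}(\beta_c)$.
For all other $c$ put $f(c)=0$. Then $f\in V$.

We argue in $V[G]$. Fix $n\ge1$. The set
$$E=\{(l^\alpha_n,j^\alpha_n):\alpha\in A\}$$
belongs to $W_n$, because $A$ and the sequence of names are in $V$. By
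\eqref{eqvalue} it is contained in the graph of $x_n$. As $x_n$ is
increasing, an infinite part of its graph would yield a bound for
$x_n$ in $W_n$. So $E$ is finite. By \eqref{eqlarge} the numbers
$b^\alpha_n$, for $\alpha\in A$, take only finitely many values, and
one of these values is taken twice. This value is a shared number
$c=\#(n,s,k)\ge n$ for which $s$ holds.

Both $\beta_c$ and $\alpha_c$ are in $X$, and $(s,k)$ belongs to both
$D^{\beta_c}_n$ and $D^{\alpha_c}_n$. Since $s$ holds, we get
$l^{\beta_c}_n=l^{\alpha_c}_n=k$, and by unambiguity
$b^{\alpha_c}_n=c$. Now lemma~\ref{lemsep} gives
$$f(c)=e_{\alpha_c}(\beta_c)>x_0(c).$$
As $n$ was arbitrary, this happens for infinitely many $c$. That is
impossible, because $x_0$ is dominating over~$V$.
\end{proof}

\begin{remark}
In both theorems $\{p^\alpha:\alpha<\omega_1\}$ is dense, and no
condition extends $p^\alpha$ for infinitely many $\alpha$. The proof
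of theorem~\ref{thdom} depends on having infinitely many coordinates,
since the contradiction appears only at a coordinate $n$ beyond the
point from which $x_0$ dominates~$f$.
\end{remark}

\section{The stick principle and a single Mathias real}

The immune sets of section~3 were built from infinitely many generic
reals. For comparison we record that one Mathias real is not enough.
We make no claim of novelty for this observation.

\begin{proposition}
If $G$ is generic over $V$ for Mathias forcing, then no set in $V[G]$
is immune over~$V$.
\end{proposition}

\begin{proof}
Suppose that $p\in G$ forces $\dot X$ to be immune. Let $\mathcal U$
be the family of subsets of $\omega$ in $V$ that almost contain the
Mathias real. By \cite{Ma} it is generic over $V$ for the
$\sigma$-closed poset $\mathcal P(\omega)/\mathrm{fin}$.

Work in $V[\mathcal U]$. Let $Y$ be the set of $\alpha$ for which some
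$(u_\alpha,B_\alpha)\le p$ with $B_\alpha\in\mathcal U$ forces
$\alpha\in\dot X$ over $V$. It contains the value of $\dot X$ in
$V[G]$, so it is uncountable. After shrinking $Y$ we may assume that
$u_\alpha=u$ for all $\alpha\in Y$. There is a set $B$ among the
$B_\alpha$ such that, for every $n$, uncountably many $\alpha\in Y$
satisfy $B_\alpha\cap n=B\cap n$. Recursively choose $n_0<n_1<\cdots$
and distinct $\alpha_0,\alpha_1,\ldots$ in $Y$ with
$$n_k\in B\cap\bigcap_{i<k}B_{\alpha_i}\quad\text{and}\quad
B_{\alpha_k}\cap(n_k+1)=B\cap(n_k+1).$$
Then $C=\{n_k:k\in\omega\}$ is contained in every $B_{\alpha_k}$. The
sets $C$ and $A=\{\alpha_k:k\in\omega\}$ are countable, hence in $V$.
The condition $(u,C)$ extends $p$ and forces $A\subseteq\dot X$, a
contradiction.
\end{proof}

By theorem~\ref{thmain}, stick implies $\mathfrak b=\mathfrak d$ in
every extension by a standard iteration. We do not know whether it
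implies $\mathfrak d=\aleph_1$ in all of them. The remaining case is
$\mathfrak b=\aleph_2$, where our argument needs
lemma~\ref{lemread} and so does not apply to arbitrary proper
iterands. In particular, our results rule out the Mathias model as a
model of $\clubsuit+\mathfrak h>\aleph_1$, but they do not decide
whether that theory is consistent.

\end{document}
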